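# Uniqueness of the supersymmetric solution of the Dyson–Schwinger equations for the Wess–Zumino model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Dyson–Schwinger equations of a massless large-$N$ Wess–Zumino model couple three self-energies, which are usually assumed equal. A numerical study found unequal ones at strong coupling and suggested that supersymmetry might be broken. We settle the matter analytically for solutions without Euclidean poles. With a supersymmetric bare action there is exactly one solution at every coupling, and it is supersymmetric. The renormalized equations have exactly one solution with a massless scalar, and it too is supersymmetric. Solutions with unequal self-energies exist for every positive scalar mass, but all of them require counterterms that break supersymmetry explicitly. In the subtraction scheme of the numerical study they occur at weak coupling and are absent at strong coupling. We find the threshold asymptotically for large cutoff.

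## I. Introduction

Perturbation theory cannot decide whether a strong interaction breaks supersymmetry. Index arguments [1] give general constraints, but for a massless theory in infinite volume a direct test on the propagators is desirable. Dyson–Schwinger equations provide one, if all their solutions can be controlled.

Broadhurst and Kreimer [2] solved a nonlinear equation of this kind exactly by turning it into a differential equation. Bellon, Lozano and Schaposnik [3] carried the method over to a Wess–Zumino model whose equations close, at large $N$, on the self-energies of a scalar, a fermion and an auxiliary field. They took the three to be equal. Later extensions to fully dressed loops [4] and to a supersymmetric mass [5] also build in supersymmetry. In another truncation, Bashir and Díaz-Cruz [6] found that a supersymmetric solution is allowed, without showing that it is the only one.

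Frasca [7] dropped the ansatz and iterated the three equations numerically. He obtained unequal self-energies at strong coupling and read this as a possible sign of supersymmetry breaking, leaving open whether it has a simpler explanation. We know of no proof in either direction. The question is therefore whether the self-energies must be equal and, if not, what distinguishes the other solutions.

We answer it for all couplings. The self-energies are equal exactly when the scalar is massless, and every other solution is broken explicitly by its counterterms (Theorem 1). A supersymmetric bare action never generates a scalar mass (Theorem 2). The subtracted equations of [7] do have solutions with unequal self-energies, but only below a threshold in the coupling (Theorem 3). The main new ingredient is a set of exact identities that give a maximum principle for a quadratic combination of the inverse propagators.

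Sec. II fixes the model. Sec. III gives the equations and the identities, Sec. IV contains the theorems and their proofs, and Sec. V concludes.

## II. The model

We use the model and normalizations of [3,7]. It has massless chiral superfields $\Psi=A+\sqrt2\,\theta\chi+\theta\theta F$ and $\Phi_1,\dots,\Phi_N$, with
$$
L=\int d^4\theta\Big(\Psi\Psi^++\sum_i\Phi_i\Phi_i^+\Big)+\Big(\frac g{\sqrt N}\sum_i\int d^2\theta\,\Phi_i\Psi^2+\text{h.c.}\Big).\tag{1}
$$
At large $N$ the $\Phi_i$ propagate freely. The Euclidean inverse propagators of $A$, $\chi$ and $F$ are $p^2Z_A$, $p\cdot\sigma\,Z_\chi$ and $-Z_F$, where $Z_X=1-\Sigma_X$. Supersymmetry requires $Z_A=Z_\chi=Z_F$. We write
$$
\lambda=\frac{g^2}{4\pi^2}>0,\qquad G_X=\frac1{Z_X},\qquad \alpha=G_\chi-G_A,\qquad\beta=G_F-G_\chi,\qquad\phi=\beta-\alpha .
$$

## III. Dyson–Schwinger equations

### A. Integral and differential form

Cut off the momentum of the dressed line at $k^2=\Lambda^2$, and let $K_X$ be the coefficients of the bare kinetic terms. The equations of [3] are
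$$
\begin{aligned}
Z_F&=K_F+\frac\lambda{\pi^2}\int d^4k\,\frac{G_A}{k^2(p-k)^2},\\
Z_\chi&=K_\chi+\frac\lambda{\pi^2p^2}\int d^4k\,\frac{p\cdot k\,G_\chi+p\cdot(p-k)\,G_A}{k^2(p-k)^2},\\
Z_A&=K_A+\frac\lambda{\pi^2p^2}\int d^4k\left[\frac{G_A}{k^2}+\frac{G_F}{(p-k)^2}-\frac{2k\cdot(k-p)\,G_\chi}{k^2(p-k)^2}\right].
\end{aligned}\tag{2}
$$
Fix a scale $\mu$ and set $x=p^2/\mu^2$, $r=\Lambda^2/\mu^2$ and $D=x\,d/dx$. Define the averages
$$
I_jf(x)=\int_0^1s^{j-1}f(sx)\,ds,\qquad J=I_1-I_2 .
$$
They obey $(D+j)I_jf=f$, $(D+1)J=I_2$ and $(D+2)J=I_1$. Angular integration of (2) gives
$$
\begin{aligned}
Z_F&=K_F+\lambda I_1G_A+\lambda\int_x^rG_A\frac{dy}y,\\
Z_\chi&=K_\chi+\lambda I_1G_A+\frac\lambda2I_2\alpha+\frac\lambda2\int_x^r(G_A+G_\chi)\frac{dy}y,\\
Z_A&=K_A+\lambda I_1G_A+\lambda I_2\beta+\lambda\int_x^rG_\chi\frac{dy}y+\frac\lambda x\int_x^r\phi\,dy .
\end{aligned}\tag{3}
$$
A supersymmetric bare action has $K_A=K_\chi=K_F$. Ref. [7] instead fixes the three constants separately by $Z_X(1)=1$. This gives its Eqs. (14) and (15), where the last integral of (3) is taken up to infinity.

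Differentiating (3) removes the $K_X$:
$$
\begin{aligned}
-DZ_F&=\lambda I_1G_A,\\
-DZ_\chi&=\lambda(JG_A+I_2G_\chi),\\
-DZ_A&=m/x+\lambda(2JG_\chi+DJG_F).
\end{aligned}\tag{4}
$$
The cutoff survives only in the constant
$$
m=\lambda\int_0^r\phi\,dy.\tag{5}
$$
Leaving $m$ free amounts to allowing a scalar mass counterterm. Then (4) is the renormalized system, and it contains no cutoff.

By a *solution* we mean three continuous positive functions $Z_X$ on an interval $(0,x_{\max}]$, with $G_X$ integrable at $0$, that satisfy (4) for some real $m$. It is *normalized* if $x_{\max}\ge1$ and $Z_X(1)=1$. For a normalized solution, positivity just says that the propagators have no pole on the interval.

### B. Elementary properties

By (4), $Z_F$ and $Z_\chi$ decrease, so $G_F$ and $G_\chi$ are bounded near $0$. The third equation then gives $xZ_A\to m$ as $x\to0$. Hence $m\ge0$, and $m\mu^2$ is the inverse scalar propagator at zero momentum. Since $JG_F$ increases, $Z_A$ decreases too.

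It follows that $DZ_F$, $DZ_\chi$ and $D(Z_A-m/x)$ are bounded near $0$, so these three functions are $O(|\ln x|)$. Moreover $Z_\chi\to\infty$ as $x\to0$, since otherwise $-DZ_\chi$ would stay above a positive constant. There are two cases.

* If $m>0$, then $G_A=O(x)$ and $Z_F$ has a finite limit. Also $Z_\chi I_2G_\chi\to1/2$, so $Z_\chi^2\sim\lambda\ln(1/x)$.
* If $m=0$, then $G_X\ge\text{const}/|\ln x|$ near $0$. The right sides of (4) obey the same kind of bound, so all three $Z_X$ tend to infinity.

For a normalized solution and $x>1$ we have $-DZ_\chi\ge\frac\lambda2(1-x^{-2})$. Integrating gives
$$
\ln x_{\max}<\tfrac12+2/\lambda .
$$
Thus no choice of self-energies avoids the Landau pole, and the upper limit in (5) must be finite.

### C. Exact identities

Write $Z=Z_F$ and
$$
\gamma=-DZ,\qquad Q=Z_\chi-Z_F,\qquad R=Z_A-Z_\chi,\qquad P=R-Q,\qquad n=\lambda I_2\beta .
$$
Then $\alpha=RG_\chi G_A$ and $\beta=QG_FG_\chi$. From (4),
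$$
DQ=-\lambda I_2\alpha,\qquad P=c+\frac mx-\lambda J\phi,\tag{6}
$$
where $c$ is a constant. Comparison with (3) gives $c=K_A+K_F-2K_\chi$. So $c\neq0$ means that the kinetic counterterms break supersymmetry.

Every solution therefore satisfies the closed system
$$
\begin{gathered}
D(x\gamma)=\lambda xG_A,\qquad D(x^2DQ)=-\lambda x^2\alpha,\\
D(x^2n)=\lambda x^2\beta,\qquad (D+1)R=c+Q-n .
\end{gathered}\tag{7}
$$
In particular it is analytic for $x>0$, and it extends uniquely as long as the $Z_X$ stay positive.

Now define
$$
q=\frac QZ,\qquad u=\frac{xP}Z,\qquad v=u-xq^2=\frac{x\,(Z_AZ_F-Z_\chi^2)}{Z^2},\qquad\rho=\frac{Z_A}Z,
$$
$$
H=G_\chi G_A(Z_AZ_F-Z_\chi^2)=RG_A-QG_\chi .
$$
The function $H$ has the sign of $v$, and $1+q>0$. The following identities hold:
$$
D(x^2Z^2Dq)=x^2(\gamma Q-\lambda H),\tag{8a}
$$
$$
D(xZ^2Du)=2x^2(cZ+\lambda H),\tag{8b}
$$
$$
D(xZ^2Dv)=2x^2\big[cZ+\lambda(1+q)H-Z^2\big(q^2+qDq+(Dq)^2\big)\big],\tag{8c}
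$$
$$
D(xZ^2D\rho)=2xZn,\tag{8d}
$$
$$
D\big[x^2(\gamma R-Zn)\big]=x^2\big[\gamma(c+Q)+\lambda H\big].\tag{8e}
$$

For (8a), use $Z^2Dq=ZDQ+\gamma Q$, the system (7), and $Z\alpha-QG_A=H$. For (8b) and (8d), put $\Delta=D(D+1)$ and note that
$$
D\big(xZ^2D(f/Z)\big)=x(Z\Delta f-f\Delta Z).
$$
Then insert
$$
\Delta Z=-\lambda G_A,\qquad\Delta(xP)=x(2c-\lambda\phi),\qquad\Delta Z_A=2n-\lambda G_F,\qquad PG_A-Z\phi=2H .
$$
Identity (8c) follows from the first two and $xZ^2D(xq^2)=x^2Q^2+2q\,x^2Z^2Dq$. Identity (8e) follows directly from (7).

By Sec. III B and (6), the quantities differentiated on the left of (8) vanish as $x\to0$. For (8d) this requires $m=0$. Also $v(0^+)\ge0$.

**Lemma (maximum principle).** *If $c\le0$ and $v(x_1)<0$, then $v<0$ and $Dv<0$ for all $x\ge x_1$.*

*Proof.* Since $v(0^+)\ge0$, there is $x_2\le x_1$ at which $v<0$ and $Dv<0$. The quadratic form in (8c) is positive definite, so $xZ^2Dv$ decreases wherever $v<0$. Both inequalities therefore persist beyond $x_2$. ∎

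## IV. Analytical results

### A. Equal self-energies

We first recall the solution of [2], in the form appropriate to [3]. If the $Z_X$ are equal, then $m=0$ and (4) reduces to $-DZ=\lambda I_1G$.

Put $Y=(D+1)Z$. Then $DY=-\lambda G$ and $dG/dY=(YG-1)/\lambda$. As $x\to0$ we have $Y\to\infty$ with $G$ bounded, which selects one solution of this linear equation. With $Y=\sqrt{2\lambda}\,\eta$, it is
$$
Z=\sqrt{\frac{2\lambda}\pi}\;\frac{e^{-\eta^2}}{\operatorname{erfc}\eta},\qquad x=\frac{x_L}2\operatorname{erfc}\eta,\qquad\eta\in\mathbb R.\tag{9}
$$
This function falls monotonically from infinity at $x=0$ to zero at the Landau pole $x_L$. The condition $Z(1)=1$ fixes $x_L$ uniquely.

### B. The renormalized equations

**Theorem 1.** *For every $\lambda>0$, each normalized solution is of one of two kinds.*

*(i) $m=0$ and $c=0$. The self-energies are equal and are given by (9).*

*(ii) $m>0$ and $c<0$. The self-energies obey $\Sigma_A<\Sigma_\chi<\Sigma_F$ for $0<x<1$.*

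*Every $m>0$ is realized by a normalized solution on $(0,1]$. For $\lambda<1/8$ it is realized exactly once.*

*Proof.* At $x=1$ the functions $Q,R,P,q,u,v$ vanish, $\rho=1$, and $Du=Dv$. We treat the three signs of $c$ in turn, and then prove existence.

**The case $c=0$.** The Lemma gives $v\ge0$ on $(0,1]$, so $Dv(1)\le0$. By (8b),
$$
Dv(1)=2\lambda\int_0^1yH\,dy\ge0 .
$$
Hence $H$ and $v$ vanish identically. Then (8c) forces $q=0$, and so $u=0$. This is alternative (i).

**The case $c<0$.** Again $v\ge0$ on $(0,1]$. At a point with $v=Dv=0$, (8c) would give $D^2v<0$, which is impossible. Therefore
$$
v>0\ \text{ on }(0,1),\qquad DP(1)=Du(1)=Dv(1)<0.\tag{10}
$$

Suppose $q<0$ on a maximal subinterval of $(0,1)$. The quantity $x^2Z^2Dq$ is nonpositive at its left end and, by (8a), strictly decreasing inside it. So $q$ cannot return to zero at the right end, a contradiction. Hence $q\ge0$. An interior zero is also excluded, because (8a) would give $D^2q<0$ there.

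Thus $Q>0$ and $P>Q^2/Z>0$ on $(0,1)$, which gives $Z_A>Z_\chi>Z_F$. If $m$ were zero, (8d) with $n>0$ would make $\rho$ increasing. This contradicts $\rho>1=\rho(1)$. We have alternative (ii).

**The case $c>0$.** We show that it cannot occur. We follow the signs of $Q$, $n$, $D\rho$ and $\rho-1$, an idea borrowed from the theory of cyclic feedback systems [8].

Say that a zero of $Q$ has *type* $s=\pm1$ if at that point
$$
s(\rho-1)>0,\qquad sD\rho>0,\qquad sn>0,\qquad sDQ\le0 .
$$
The zero at $x=1$ has neither type.

*Step 1: a zero of type $s$ is followed by one of type $-s$.* Take $s=1$. The other case is the same with all signs reversed.

At the given zero $a$ we have $R=Z(\rho-1)>0$, so (7) shows that $Q$ becomes negative. Let $a'\le1$ be its next zero. On $(a,a')$ the function $x^2n$ decreases, so $n$ changes sign at most once. By (8d), $D\rho$ also changes sign at most once, from positive to negative.

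If $\rho(a')\ge1$, it follows that $\rho>1$ on $(a,a')$. Then $Z_A>Z_F>Z_\chi$, so $\alpha>0$ and $DQ<0$ on that interval. This contradicts $Q(a')=0$.

Hence $\rho(a')<1$. This requires both sign changes to have occurred, so $D\rho(a')<0$ and $n(a')<0$. Also $DQ(a')\ge0$, and $a'$ has type $-1$.

*Step 2: $Q$ has a fixed sign near $0$.* By Sec. III B and (6), $P$ tends to $+\infty$ if $m>0$ and to $c$ if $m=0$. Also $G_\chi G_A\to0$. So on some interval $(0,\delta]$ we have $P>0$ and $\lambda G_\chi G_A<1$.

The function $\psi=xQ$ vanishes at $0$ and satisfies
$$
D^2\psi=(1-\lambda G_\chi G_A)\psi-\lambda xG_\chi G_AP .
$$
It therefore has no nonpositive local minimum in $(0,\delta)$. So either $Q<0$ on $(0,\delta]$, or $Q>0$ on some smaller interval starting at $0$. Let $x_0\le1$ be the first zero of $Q$.

*Step 3: some zero has type $-1$.* Suppose first that $Q<0$ on $(0,x_0)$. Then $m=0$, because $m>0$ gives $Q\to+\infty$ at $0$. So $n<0$ and, by (8d), $D\rho<0$ on $(0,x_0]$. If $\rho(x_0)\ge1$, then $\alpha>0$ and $DQ<0$ on $(0,x_0)$, which is impossible. Hence $x_0$ has type $-1$.

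Suppose instead that $Q>0$ on $(0,x_0)$. Since $Dq(x_0)\le0$, integration of (8a) gives
$$
\lambda\int_0^{x_0}yH\,dy\ge\int_0^{x_0}y\gamma Q\,dy>0 .
$$
By (8e), $\gamma R-Zn>0$ at $x_0$. As $n(x_0)>0$, we get $R(x_0)>0$.

Let $x_1\le1$ be the first zero of $R$ after $x_0$. By (7), $Q<0$ and $DQ<0$ on $(x_0,x_1]$. On $(x_0,x_1)$ we also have $\gamma\le\lambda G_A<\lambda G_\chi$, and therefore
$$
\gamma Q+\lambda H=Q(\gamma-\lambda G_\chi)+\lambda RG_A>0 .
$$
By (8e), $\gamma R-Zn$ is still positive at $x_1$, which means $n(x_1)<0$. At the same point $\rho=Z_\chi/Z_F<1$ and
$$
ZD\rho=DQ+DR+(\rho-1)\gamma<0 .
$$
By (7) and (8d), the inequalities $n<0$, $D\rho<0$ and $\rho<1$ persist up to the next zero of $Q$. That zero has type $-1$.

The analytic function $Q$ has finitely many zeros in $[x_0,1]$. Steps 1 and 3 then assign a type to the zero at $x=1$, a contradiction.

**Existence.** Let $\mathcal C$ be the set of triples of continuous nondecreasing functions $G_X:(0,1]\to[0,1]$. It is closed and convex in the Banach space with norm $\max_X\sup x|G_X|$. For $m\ge0$, define $T(m,G)_X=1/Z_X$, where
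$$
\begin{aligned}
Z_F&=1+\lambda\int_x^1I_1G_A\frac{dy}y,\qquad Z_\chi=1+\lambda\int_x^1(JG_A+I_2G_\chi)\frac{dy}y,\\
Z_A&=1+m\Big(\frac1x-1\Big)+2\lambda\int_x^1JG_\chi\frac{dy}y+\lambda\big[JG_F(1)-JG_F(x)\big].
\end{aligned}
$$
These functions are nonincreasing and at least $1$, so $T$ maps into $\mathcal C$. It is continuous by dominated convergence. The bound $|DZ_X|\le m/x+2\lambda$ makes its image relatively compact when $m$ is bounded. Schauder's theorem gives a fixed point for each $m$, and the fixed points are exactly the normalized solutions on $(0,1]$.

For uniqueness, use the norm $\max_X\sup x^{1/2}|G_X|$. The operators $I_1$, $I_2$, $J$ and $\int_x^1dy/y$ have norms at most $2$, $2/3$, $4/3$ and $2$. The map $Z\mapsto1/Z$ does not increase distances on $Z\ge1$. So the three components of $T$ have Lipschitz constants at most $4\lambda$, $4\lambda$ and $8\lambda$, and $T$ is a contraction for $\lambda<1/8$. ∎

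### C. Supersymmetric bare action

Theorem 1 shows that equality of the self-energies is equivalent to masslessness. A mass might still be generated dynamically, through (5). The next result excludes this.

**Theorem 2.** *Let $K_A=K_\chi=K_F=K\ge0$. For every $\lambda>0$ and every cutoff, Eqs. (3) have exactly one solution on $(0,r]$. It is the supersymmetric solution (9), with $x_L=2r/\operatorname{erfc}(K/\sqrt{2\lambda})$.*

*Proof.* Here $c=0$. At $x=r$, Eqs. (3) give
$$
(D+1)Z=K,\qquad(D+2)Q=0,\qquad(D+1)(xP)=0 .
$$
With $\kappa=K/Z(r)\ge0$, these imply at that point
$$
Dq=-(1+\kappa)q,\qquad Du=-\kappa u,\qquad Dv=-\kappa v+(1+\kappa)\,rq^2 .
$$
So $v(r)$ and $Dv(r)$ cannot both be negative. By the Lemma, $v\ge0$ on $(0,r]$.

Then $u(r)\ge0$, and (8b) gives
$$
0\ge rZ^2Du\big|_{x=r}=2\lambda\int_0^ryH\,dy\ge0 .
$$
Thus $H=v=0$, and (8c) gives $q=u=0$. The solution is of the form (9), and $(D+1)Z=K$ at $r$ fixes $x_L$. Conversely, this function satisfies (3). ∎

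### D. Subtracted equations with a cutoff

We return to the scheme of [7]. Its solutions are the normalized solutions on $(0,r]$ that obey (5). The supersymmetric one exists exactly when $r<x_L$.

**Theorem 3.** *Let $r>1$, and define $\nu>0$ by $\nu(\nu+1)=\lambda$. A normalized solution on $(0,r]$ that obeys (5) and has unequal self-energies*

*(a) does not exist if $r>\nu^{1/(\nu-1)}$, where the right side means $e$ at $\nu=1$;*

*(b) exists if $\lambda(r+2\ln r)\le1$.*

As $r\to\infty$, both conditions give the threshold $\lambda r\to1$. In physical units it lies at $g^2\simeq4\pi^2\mu^2/\Lambda^2$.

*Proof.* Consider a solution of kind (ii). By (10) and the Lemma, $v<0$ for $x>1$. Then (8b) gives $Du<0$, and hence $P<0$, for $x>1$. So both $P$ and $1-G_\chi^2$ have the sign of $1-x$. An algebraic identity now gives
$$
\phi=G_\chi^2\big(Q^2G_F+R^2G_A-P\big)\ge-P.\tag{11}
$$
Define
$$
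b(x)=m-\lambda\int_0^x\phi\,dy=(x^2P)'-2cx,\tag{12}
$$
where the second form follows from (6). Condition (5) says $b(r)=0$. By (11), $b$ decreases for $x\ge1$.

**Part (a).** Put $w=xP-cx$. Then $w(0^+)=m>0$, $w(1)=|c|$ and $(D+1)w=b$. By (11),
$$
(\Delta-\lambda)w\le\lambda cx .
$$
The function
$$
w_0=\frac{\lambda|c|}{2-\lambda}\left(\frac{2r^{1-\nu}}{1+\nu}\,x^\nu-x\right)
$$
satisfies the corresponding equality, with $w_0(0^+)=0$ and $(D+1)w_0=0$ at $r$. At $\lambda=2$ we take its limit.

The difference $d=w-w_0$ has no negative minimum. At an interior point this would contradict $\Delta d\le\lambda d$. At $r$ it would contradict $(D+1)d=0$. Hence $w_0(1)\le|c|$. Since $2-\lambda=(1-\nu)(2+\nu)$, this reads
$$
\frac{\nu r^{1-\nu}-1}{1-\nu}\le0,
$$
which is $r\le\nu^{1/(\nu-1)}$.

**Part (b).** Continue each solution of kind (ii) beyond $x=1$ using (7). We first show that it cannot cease to exist while $b\ge0$.

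Suppose $b\ge0$ on $[1,\bar x)$. By (10) and (12), $(x^2P)'$ is negative there, so $P$ is bounded away from zero near $\bar x$. Since $2Z_\chi=Z_A+Z_F-P>|P|$, the function $G_\chi$ stays bounded. The integral of $\phi$ is finite, so $G_A$ and $G_F$ are integrable up to $\bar x$.

By (4), all $DZ_X$ are then bounded. If some $Z_X$ tended to zero, it would be $O(\bar x-x)$, and $G_X$ would not be integrable. So the solution extends past $\bar x$.

Divide the solutions of kind (ii) as follows:

* $O_+$ consists of those that extend to $r$ with $b(r)>0$.
* $O_-$ consists of those that reach a point of $[1,r]$ where $b<0$.

These sets are disjoint. They are open, because the initial data for (7) at $x=1$ depend continuously on $(m,G)$. A solution in neither set extends to $r$ and has $b(r)=0$, as required.

We use the continuation theorem of Leray–Schauder and Browder [9]. If $\mathcal C$ is closed and convex in a Banach space, and $T:[m_1,m_2]\times\mathcal C\to\mathcal C$ is continuous with relatively compact image, then its fixed points contain a connected set meeting both $m=m_1$ and $m=m_2$. It therefore suffices to show that all solutions lie in $O_-$ for large $m$ and in $O_+$ for small $m>0$.

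*Large $m$.* By (4), $Z_A\le1-m(1-1/x)$ for $x\ge1$. If $m(1-1/r)\ge1$, the solution cannot reach $r$, so it lies in $O_-$.

*Small $m$.* The supersymmetric solution satisfies $-D(Z^2)\le2\lambda$. On $[1,r]$ it therefore obeys
$$
Z^2\ge1-2\lambda\ln r\ge\lambda r .
$$
By compactness and Theorem 1, all solutions converge to it as $m\to0$. So for small $m$ they extend to $r$, with $G_\chi^2\le1/(\lambda r)+o(1)$ on $[1,r]$, and $c\to0$.

On $(0,1]$ we have $H\ge0$ and $Z\le1-\lambda\ln x$. Integrating (8b) and using (10) gives
$$
|DP(1)|\le2|c|\int_0^1yZ\,dy\le|c|\Big(1+\frac\lambda2\Big),\qquad\lambda\int_0^1yH\,dy\le|c|\int_0^1yZ\,dy .
$$
In particular $b(1)=DP(1)+2|c|\ge|c|(1-\lambda/2)>0$.

Since $DQ(1)\le0$, (8a) gives $|DQ(1)|\le\lambda\int_0^1yH\,dy=O(|c|)$. Then also $n(1)=c-DR(1)=O(|c|)$. The last three equations of (7) are linear in $(Q,DQ,R,n)$, with bounded coefficients and source $c$. Hence $Q$ and $R$ are $O(|c|)$ on $[1,r]$, and (11) gives $\phi=-PG_\chi^2+O(c^2)$.

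Suppose that $b$ had a first zero $x_*\in(1,r]$. On $[1,x_*]$, Eq. (12) gives $(x^2P)'\ge2cx$, so $-P\le|c|$. It follows that
$$
|c|\Big(1-\frac\lambda2\Big)\le b(1)=\lambda\int_1^{x_*}\phi\,dy\le|c|\Big(\frac{r-1}r+o(1)\Big).
$$
If this held along a sequence $m\to0$, we would have $\lambda r\ge2$, contrary to the hypothesis. So all solutions with small $m$ lie in $O_+$. ∎

For example, part (a) excludes unequal self-energies for every $\lambda\ge1/4$ once $\Lambda\ge3\mu$. The dependence on the coupling is thus opposite to the one reported in [7]. We have not repeated that computation, whose cutoff is not stated. In the region covered by (a), however, an output with unequal self-energies cannot be a pole-free solution of these equations.

## V. Conclusions

For the large-$N$ equations of this model, the ansatz of equal self-energies is a theorem. It holds at every coupling if the bare action is supersymmetric. It also holds in the renormalized theory as soon as the scalar is required to be massless.

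Solutions with three different self-energies do exist, as proposed in [7], and we have identified their origin. The three conditions $\Sigma_X(\mu^2)=0$ do not require the scalar mass to vanish. Whenever it is nonzero, they are met by kinetic counterterms with $K_A+K_F<2K_\chi$. The breaking is therefore explicit and not dynamical.

We have not proved uniqueness of the massive solution at fixed $m$ for $\lambda\ge1/8$, nor located the threshold of Theorem 3 exactly at finite cutoff. Our proofs also rely on the free propagation of the $\Phi_i$, so they do not cover finite $N$ or the fully dressed equations of [4].
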